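# Method for Generating Exactly Uniform Perturbed Density Operators Subject to Energy, Entropy, and Distance Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** A method is given for drawing random density operators with prescribed values of the von Neumann entropy, of a fixed number of possibly noncommuting observables, and of the relative entropy to a baseline state. The constraints hold exactly, and the output follows exactly the Hilbert–Schmidt ensemble conditioned on them. The expected time is polynomial in the Hilbert-space dimension and in the inverse of a feasibility margin, with no restriction to small perturbations. The fidelity may serve as the distance when the baseline is pure or the entropy is left free. When the number of observables is unrestricted, small perturbations can still be generated in polynomial time, while finding even one large perturbation is NP-hard.

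**Keywords:** random quantum states; perturbed quantum states; von Neumann entropy; exact sampling

## I. Introduction

Models of noisy state preparation and studies of the sensitivity of entanglement both need random states that resemble a given one. Typically these states should lie at a chosen distance from a baseline $\rho_0$ and share its energy and entropy. They should otherwise be unbiased, so that trends in the sample reflect the constraints and not the way the sample was made.

Montañez-Barrera, Holladay, Beretta, and von Spakovsky [1] proposed a method for this task. A Gaussian perturbation is added to $\sqrt{\rho_0}$ and corrected along the constraint gradients, with multipliers found numerically. The resulting distance is random. Neither the existence of the multipliers nor the uniformity of the corrected sample is established there.

Other work treats parts of the problem. Unconstrained ensembles have direct generators [2], and pure states of fixed energy have an approximate one [3]. Spectra of fixed entropy have been sampled by Monte Carlo [4]. Partition functions are known for mixed states of fixed energy or fixed mean [5,6], and classical distributions have been sampled with exact energy and with entropy fixed on average [7]. Polynomial-time guarantees exist for exponential densities on a unitary orbit [8] and for the boundary of a convex body [9]. However, a surface of constant entropy is in general only part of such a boundary, since it is cut off by the positivity condition. Markov chains on manifolds [10] apply to it, but without a bound on their mixing time. None of these works gives a polynomial-time sampler at fixed energy and entropy.

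Such a sampler is constructed here, with the distance fixed as well. It first samples softened constraints by a discrete form of Föllmer's process [11], or stochastic localization [12]. That such processes turn Laplace transforms into samplers is known [13], as is the use of rejection to correct their steps [14]. The transforms needed here are determinants, as in matrix models with a source [5,6,15,16]. The new elements are the reduction of nonconvex constraints to these determinants and a volume inequality for shells of nearly constant entropy. The inequality allows the constraints to be made exact at polynomial cost.

The method is presented in Section II. Section III applies it to the constraint sets of Ref. [1] and examines unrestricted numbers of constraints. Section IV discusses its limits.

## II. Methodology

### A. Constraint Sets and Uniform Distribution

The Hermitian operators on $\mathbb C^d$, $d\ge2$, form a Euclidean space of dimension $n=d^2$ with the Hilbert–Schmidt norm $\|\cdot\|$. All volumes refer to this norm. To begin with, for $\rho_0>0$ the relative entropy is

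$$D(\rho\|\rho_0)=-S(\rho)-\mathrm{Tr}(\rho\ln\rho_0).$$

At fixed entropy, this distance is therefore a linear constraint. The states of entropy $s$ at distance $r$ that share the expectation values of $A_1,\dots,A_k$ with $\rho_0$ satisfy

$$\mathrm{Tr}\rho=1,\quad \mathrm{Tr}(\rho A_a)=\mathrm{Tr}(\rho_0A_a),\quad \mathrm{Tr}(\rho\ln\rho_0)=-s-r,\quad S(\rho)=s. \tag{1}$$

More generally, let $K$ be the set of positive semidefinite operators in an affine subspace of codimension $m$ and dimension $N=n-m$, with $\mathrm{Tr}X\le1$ on $K$. Let $P$ project onto the $m$ directions normal to this subspace. Let $S(X)=\mathrm{Tr}f(X)$, where $f(0)=0$, $f$ is $C^2$ on $(0,2]$, and

$$f''\le-\tfrac1{12},\qquad |f(x)-f(y)|\le2|x-y|^{1/2}\quad\text{on }[0,2]. \tag{2}$$

Then $S$ is strictly concave. Both $\sqrt x$ and $-x\ln x$ qualify, the latter by the Cauchy–Schwarz inequality and $\int_0^2(1+\ln x)^2dx<3$.

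The set to be sampled and its uniform distribution $\pi$ are

$$M=\{\rho\in K:\rho>0,\ S(\rho)=s\},\qquad d\mu=\frac{d\,\mathrm{Area}}{\|\nabla S\|},\qquad g=\mu(M),\qquad \pi=\mu/g,$$

where the gradient is taken within $K$. By the coarea formula, $\pi$ is the flat measure conditioned on the constraints.

The constraints are said to have *margin* $\kappa$ if there are $\rho_*\in M$ and a *center* $\tau\in K$ with

$$\rho_*\ge\kappa I,\qquad \tau\ge\kappa I,\qquad S(\tau)\ge s+\kappa.$$

Whenever $M$ contains two points, their midpoint shows that some margin exists. The state $\rho_*$ need not be known. A center can be found by convex optimization at the cost of halving $\kappa$.

**Theorem 1.** *For each $m$ there are a constant $C_m$ and an algorithm that, given $K$, $s$, a margin $\kappa$, and a center $\tau$, returns a point of $M$ with distribution exactly $\pi$ in expected time at most $\kappa^{-C_m}$.*

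Since $\kappa\le1/d$, this bound includes the dependence on dimension. Time is counted in the real-number model. Its elementary operations are arithmetic, function evaluation, diagonalization, uniform and normal draws, and root finding for a concave function on a segment. Appendix D gives a finite-precision version.

### B. Sampling with Soft Constraints

Let $\mathcal Q=\{X:0\le X\le I\}$ and consider $q$ functionals

$$\Phi_a(X)=\mathrm{Tr}f_a(X)+\mathrm{Tr}(A_aX),\qquad a=1,\dots,q.$$

For some $L\ge1$, assume that $f_a(0)=0$, that $|f_a(x)-f_a(y)|\le L|x-y|^{1/2}$ on $[0,1]$, and that the Hermitian $A_a$ satisfy $\|A_a\|\le L$.

**Theorem 2.** *For fixed $q$ and any $L$-Lipschitz $V:\mathbb R^q\to\mathbb R$, the density proportional to $e^{-V(\Phi(X))}$ on $\mathcal Q$ can be sampled exactly in expected time polynomial in $d$ and $L$.*

No convexity of $V$ or of the $f_a$ is assumed.

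*Proof.* Take $V(0)=0$. Appendices A and B construct a positive weight $w$ on all Hermitian operators with the following properties, where $\nu$ is the distribution proportional to $w(X)e^{-\|X\|^2/2d}$.

- **(a)** On $\mathcal Q$, the function $w(X)e^{-\|X\|^2/2d}$ is within a factor $C$ of $e^{-V(\Phi(X))}$, and $\nu(\mathcal Q)\ge1/C$. Here $C$ depends only on $q$.
- **(b)** The function $\ln w$ is $L_1$-Lipschitz with $L_1\ge1$ polynomially bounded. Also, $w\le e^{\rm poly}$ and $w(0)\ge e^{-\rm poly}$.
- **(c)** For a standard Gaussian operator $\Xi$ and $0<t\le d$, the average $\mathbb E\,w(x+\sqrt t\,\Xi)$ can be computed to $B$ significant bits in time polynomial in $d,L,1/t,\|x\|,B$.

By (a), a sample of the target is obtained by rejection from a constant expected number of samples of $\nu$. To sample $\nu$, set

$$T=\lceil2dnL_1^2\rceil,\qquad \sigma^2=d/T,\qquad Z_i(x)=\mathbb E\,w\big(x+\sigma\sqrt{T-i}\;\Xi\big).$$

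Let $\varphi$ be the centered Gaussian density with variance $\sigma^2$ per coordinate. Starting from $x_0=0$, put $x_i=x_{i-1}+\xi$, where $\xi$ has the normalized density

$$\varphi(\xi)\,Z_i(x_{i-1}+\xi)/Z_{i-1}(x_{i-1}). \tag{3}$$

The ratios telescope and $Z_T=w$, so $x_T$ has distribution $\nu$.

To draw from Eq. (3) at $x=x_{i-1}$, propose a centered Gaussian $\xi$ of variance $\sigma^2/(1-\sigma^2L_1^2)$. Accept it with probability

$$\frac{Z_i(x+\xi)}{Z_i(x)}\exp\Big(-\frac{1+L_1^2\|\xi\|^2}{2}\Big).$$

Each $\ln Z_i$ is $L_1$-Lipschitz, so this number lies between $e^{-1-L_1^2\|\xi\|^2}$ and $1$. An accepted $\xi$ has density (3). Since $\mathbb E\,L_1^2\|\xi\|^2\le1$, Jensen's inequality shows that the acceptance rate is at least $e^{-2}$.

Each test compares a uniform variate with a threshold, which is refined using (c) until the outcome is certain. More than $B$ bits are needed with probability $O(2^{-B})$. Finally, by (b), the density of $x_i$ is at most $e^{\rm poly}$ times a Gaussian of variance at most $d$. Every fixed moment of $\|x_i\|$ is thus polynomial, and so is the expected time. ∎

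### C. Exact Enforcement of the Constraints

Theorem 1 is now proved. After dividing $\kappa$ by 10, assume $\kappa\le1/(10d)$. Weyl's eigenvalue inequality and Eq. (2) give

$$|S(X)-S(Y)|\le\|X-Y\|^{1/2}/\kappa\qquad(0\le X,Y\le2I). \tag{4}$$

For $\rho\in M$, define $J(\rho)=\mathrm{Tr}[f'(\rho)(\tau-\rho)]$. By concavity,

$$J(\rho)\ge S(\tau)-s\ge\kappa,\qquad S\big(\tau+t(\rho-\tau)\big)\le s-(t-1)J(\rho). \tag{5}$$

Each ray from $\tau$ meets $M$ at most once. Hence

$$X=\tau+t(\rho-\tau)+z,\qquad \rho\in M,\quad t>0,\quad z\in\operatorname{ran}P, \tag{6}$$

defines coordinates on its image. The component of $\rho-\tau$ normal to $M$ has length $J/\|\nabla S\|$, so

$$dX=t^{N-1}J(\rho)\,d\mu(\rho)\,dt\,dz. \tag{7}$$

Fix the scales

$$\ell=\kappa^{26(m+1)^2},\qquad \alpha=\ell^3,\qquad \delta=\ell^7,\qquad \eta=\delta^5.$$

The following inequality, proved in Appendix C, shows that a thin shell around $M$ is never much heavier than $M$ itself.

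**Lemma.** *One has $g\ge\kappa^{25n}$, and the shell*

$$\mathcal S=\{X\ge0:\ \|P(X-\tau)\|\le\delta,\ |S(X)-s|\le\alpha\}$$

*has volume at most $g/\ell$.*

The procedure has three steps, which are repeated until a point is accepted.

1. Use Theorem 2, with $q=m+1$, to draw $X\in\mathcal Q$ with density $e^{-V(X)}/Z$, where
$$V(X)=\delta^{-2}\big(\|P(X-\tau)\|+|S(X)-s|\big).$$
2. Put $z=P(X-\tau)$ and follow the ray from $\tau$ through $X-z$. Reject unless $X$ has the form (6) with $(t,z)$ in
$$\mathcal B=\{1-2\eta\le t\le1-\eta,\ \|z\|\le\eta\kappa\}.$$
3. Accept $\rho$ with probability $e^{V(X)-1}\kappa/J(\rho)$.

For every $\rho\in M$ and $(t,z)\in\mathcal B$, the operator (6) lies in $\mathcal Q$, because $\kappa I\le\tau\le(1-\kappa)I$. It also satisfies $\|X-\rho\|\le5\eta$, so $V(X)\le1$ by Eq. (4). Step 3 therefore uses a valid probability. By Eq. (7), the accepted points carry the measure

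$$\frac{\kappa}{eZ}\Big(\int_{\mathcal B}t^{N-1}dt\,dz\Big)\,d\mu(\rho). \tag{8}$$

This is a constant multiple of $\mu$, so the output has distribution exactly $\pi$.

Outside $\mathcal S$ one has $V\ge1/\delta$. Also, $\operatorname{vol}\mathcal Q\le(2\sqrt d)^n\le\kappa^{-n}$ and $e^{-1/\delta}\le\kappa^{26n}$. The Lemma then gives

$$Z\le g/\ell+\kappa^{25n}\le2g/\ell.$$

The integral in Eq. (8) is at least $\tfrac12\eta(\eta\kappa^2)^m$. Each round thus succeeds with probability at least $\kappa\ell\eta(\eta\kappa^2)^m/(4e)$. For fixed $m$, this probability and the cost of a round are bounded by fixed powers of $\kappa$. ∎

## III. Results

### A. Perturbations under Different Constraints

Reference [1] considers unit trace alone (Case 1), and unit trace with constant energy (Case 2), constant entropy (Case 3), or both (Case 4). Its distances are the fidelity $F$ and the angle $\theta=\arccos\mathrm{Tr}(\sqrt\rho\sqrt{\rho_0})$.

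*Cases 3 and 4.* For $\rho_0>0$, Theorem 1 applies to Eq. (1) with $s=S(\rho_0)$ and $m\le k+2$. Every output has $D(\rho\|\rho_0)=r$. Jensen's inequality gives $\cos\theta\ge e^{-r/2}$, and hence $\theta\le\sqrt r$.

*Pure baselines.* Here $F^2=\mathrm{Tr}(\rho\rho_0)$ is linear. Theorem 1 therefore fixes the fidelity, the energy, and a positive entropy simultaneously. This is the setting of the noisy Bell states simulated in Ref. [1].

*Cases 1 and 2.* For $\rho_0>0$, use the variable $X=\sqrt{\rho_0}\,\rho\sqrt{\rho_0}$. Expectation values remain linear, $\mathrm{Tr}X\le1$, and $F=\mathrm{Tr}\sqrt X$. The flat measure changes only by a constant. Theorem 1 with $f(x)=\sqrt x$ fixes $F$ exactly, with the margin now measured for $X$.

*Soft constraints.* Theorem 2 allows several nonlinear constraints at once, such as entropy, purity, and squared Hilbert–Schmidt distance, for baselines of any rank. In the variable $\sqrt\rho$, it also covers $\cos\theta$ in Cases 1 and 3.

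### B. Unrestricted Numbers of Constraints

In this subsection, $M$ is given by Eq. (1) with $s=S(\rho_0)$. Let $\lambda>0$ be the least eigenvalue of $\rho_0$. Let $G$ be the component of $\ln\rho_0$ orthogonal to $I,A_1,\dots,A_k$, and put $b=\|G\|$.

If $b=0$, every state with the same entropy and expectation values has $D(\rho\|\rho_0)=0$. Thus a Gibbs state of the constrained observables has no admissible perturbation. Otherwise, small perturbations reduce to convex sampling.

**Theorem 3.** *Let $k\le n-3$, $b>0$, and $0<r\le\lambda\min(1,b^2)/8$. Then $M$ has margin $r/2$ with center $\tau=\rho_0-rG/b^2$. A point of $M$ with distribution within total variation $\epsilon$ of $\pi$ can be generated in expected time polynomial in $d$, $1/\lambda$, $\ln(1/r)$, and $\ln(1/\epsilon)$.*

*Proof.* On $K$, $D(X\|\rho_0)=s+r-S(X)$. Thus the convex set $K_s=\{X\in K:S(X)\ge s\}$ consists of the points of $K$ with $D\le r$.

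These points satisfy $X\ge\rho_0/2$. Otherwise, some rank-one projector has expectation values $x$ in $X$ and $y\ge\lambda$ in $\rho_0$ with $x<y/2$. Measuring it would give $D\ge(y-x)^2/2y>\lambda/8$.

The operator $\tau$ meets the linear constraints, and $\|\tau-\rho_0\|=r/b\le\lambda/8$. For states $X$ and $Y>0$, the inequality $\ln x\le x-1$ gives

$$D(X\|Y)\le\mathrm{Tr}[(X-Y)^2Y^{-1}]. \tag{9}$$

Hence $D(\tau\|\rho_0)\le r/8$ and $S(\tau)\ge s+7r/8$. Since $N\ge1$, the boundary of $K_s$ is nonempty and equals $M$, which proves the margin.

By Eq. (2), $K_s$ contains the $N$-dimensional ball of radius $(r/4d)^2$ about $\tau$, and its diameter is at most 2. A convex body with a membership test and such a known ball can be sampled to total variation $\epsilon'$ in time polynomial in its dimension, the logarithm of its diameter-to-radius ratio, and $\ln(1/\epsilon')$ [17].

Project such a sample radially from $\tau$ onto $M$. By Eq. (7), a uniform sample acquires a distribution proportional to $J\,d\mu$, which is corrected by accepting with probability $r/(2J)$. Pinsker's inequality gives $\|\tau-\rho\|^2\le8r$, so Eq. (9) yields

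$$J(\rho)=S(\tau)-s+D(\tau\|\rho)\le17r/\lambda.$$

The acceptance rate is at least $\lambda/34$, and $\epsilon'=\epsilon\lambda/100$ suffices. ∎

The restriction on $m$ in Theorem 1 and that on $r$ in Theorem 3 cannot both be removed.

**Theorem 4.** *Suppose that a randomized algorithm runs in time polynomial in $k$ and $1/\kappa$. Suppose also that, given margin $\kappa$ and a center, it returns a matrix within $1/(2d)$ of $M$ with probability at least $1/2$. Then NP = RP.*

*Proof.* It is NP-complete to decide whether $v$ Boolean variables can be assigned so that exactly two are true in each of a list of quadruples [18]. Put $d=4v$. Use linear constraints to restrict the states to

$$\rho=\frac1{2v}\bigoplus_{i=1}^v\operatorname{diag}(x_i,1-x_i,y,1-y),$$

with the $x_i$ of each quadruple summing to 2. With $h$ the binary entropy,

$$S(\rho)=\ln(2v)+\frac1{2v}\sum_ih(x_i)+\frac12h(y).$$

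Let the baseline have $x_i=1/2$ and $y=y_0=1/(100v^2)$, and choose $r=-s-d^{-1}\mathrm{Tr}\ln\rho_0>0$. The distance constraint then forces $y=1/2$. The entropy constraint becomes

$$\sum_ih(x_i)=v\,h(y_0)\le2v\sqrt{y_0}=\tfrac15<h(\tfrac18).$$

Each $x_i$ is therefore within $1/8$ of 0 or 1, and rounding gives a satisfying assignment. An error of $1/(2d)$ in $\rho$ changes $x_i$ by at most $1/4$ and does not affect the rounding.

Conversely, a satisfying assignment gives a point of $M$ with $x_i\in\{y_0,1-y_0\}$. With center $I/d$, the margin is then at least $1/(200v^3)$. Running the algorithm for its time bound and checking the rounded output decides the problem with one-sided error. ∎

### C. Application to a Bell Diagonal State

The baseline of Ref. [1] has weights $0.299$, $0.001$, $0.699$, and $0.001$ on the Bell states $\Phi^+,\Phi^-,\Psi^+,\Psi^-$. Its Hamiltonian is a sum of one-qubit terms. Put $\Sigma=\sigma_3\otimes I$ and $\rho_\phi=e^{-i\phi\Sigma}\rho_0e^{i\phi\Sigma}$.

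The states $\rho_{\pm\phi}$ have the spectrum and the marginals of $\rho_0$, and hence its entropy and energy. Their distance from it is

$$r=(0.298\ln299+0.698\ln699)\sin^2\phi\approx6.27\sin^2\phi.$$

The trace norm of $\rho_\phi-\rho_{-\phi}$ is $1.992\,|\sin2\phi|$. For $\tau=(\rho_\phi+\rho_{-\phi})/2$, Pinsker's inequality therefore gives $S(\tau)-s\ge0.49\sin^22\phi$. Theorem 1 thus applies to Case 4 at every distance with $0<\phi<\pi/2$, with margin $\min(10^{-3},0.49\sin^22\phi)$.

## IV. Conclusions

Perturbed density operators can be generated with exact energy, entropy, and distance, and with an exactly uniform distribution, in expected time polynomial in the dimension and the inverse margin. This holds for any fixed number of observables and at any distance with a margin. With unrestricted numbers of observables, small perturbations remain tractable and large ones are NP-hard.

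Three limits should be noted. First, the exponent $C_m$ obtained here is large, so Theorem 1 establishes tractability and is not yet a practical routine. Theorem 3, which needs only a convex sampler and root finding, is much simpler to implement. Second, the cost in Theorem 1 is polynomial in $1/\kappa$, not in its logarithm. Third, in Cases 2 and 4 the angle $\theta$ itself is not prescribed, because it is linear in $\sqrt\rho$ while the energy is linear in $\rho$. Removing these limits is left for future work.

## Appendix

### A. Construction of the Weight $w$

Divide each $\Phi_a$ by $2dL$, rescale $V$ accordingly, and rename $\lceil2dL^2\rceil$ as $L$. Then $\Phi(\mathcal Q)\subset[-1,1]^q$ and $V$ is $L$-Lipschitz.

Replace each $f_a$ by its piecewise linear interpolant $\tilde f_a$ with mesh $L^{-2}$, continued as a constant on each side of $[0,1]$. The resulting $\tilde\Phi$ has a polynomial Lipschitz constant and maps $\mathcal Q$ into $[-1,1]^q$. On $\mathcal Q$, $|\tilde\Phi_a-\Phi_a|\le1/L$.

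Define the trigonometric polynomial

$$W(z)=\sum_{y}e^{-V(y)}\prod_{a=1}^q\psi(z_a-y_a),\qquad \psi(u)=\Big(\frac{2+\cos u}{3}\Big)^{L^2},$$

where $y$ runs over $[-1,1]^q\cap(\mathbb Z/L)^q$. For $|u|\le2$,

$$e^{-L^2u^2/2}\le\psi(u)\le e^{-L^2u^2/9}.$$

On $[-1,1]^q$, the product $We^{V}$ lies between two positive constants depending only on $q$. The lower bound comes from the nearest grid point. The upper bound follows from the uniform boundedness of

$$\sum_y\prod_a\exp\big(L|z_a-y_a|-L^2|z_a-y_a|^2/9\big).$$

Everywhere, $|\partial_a\ln W|\le L^2$ and $|\ln W|\le{\rm poly}$.

With $p_j$ the eigenvalues of $X$, set

$$w(X)=W(\tilde\Phi(X))\exp\Big(-\Lambda\sum_j\operatorname{dist}(p_j,[0,1])\Big).$$

For polynomial $\Lambda$, property (b) holds. So does the first part of (a), because $\|X\|^2\le d$ on $\mathcal Q$.

It remains to bound $\nu(\mathcal Q)$. Let $\Gamma(X)=W(\tilde\Phi(X))e^{-\|X\|^2/2d}$. On $-I\le X\le2I$, its logarithm has a polynomial Lipschitz constant $L_0$ independent of $\Lambda$. Put $\zeta=1/(n+L_0\sqrt d)$.

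The map $X\mapsto(X+\zeta I)/(1+2\zeta)$ sends $\{-\zeta I\le X\le(1+\zeta)I\}$ onto $\mathcal Q$. It moves points by at most $\zeta\sqrt d$ and has Jacobian at least $e^{-2}$. This enlarged set therefore has weight at most $e^3\int_{\mathcal Q}\Gamma$.

Its complement has weight at most $e^{-\Lambda\zeta+\rm poly}$. Moreover, $\int_{\mathcal Q}\Gamma\ge e^{-\rm poly}$, because $\mathcal Q$ contains a ball of radius $1/2$. A polynomial $\Lambda$ thus gives $\nu(\mathcal Q)\ge1/(1+e^3)$.

### B. Evaluation of the Gaussian Averages

Expand $W$ into its $(2L^2+1)^q$ Fourier modes $e^{i\omega\cdot z}$. Apart from the factor $(2\pi t)^{-n/2}e^{-\|x\|^2/2t}$, the average in (c) is a linear combination of the integrals

$$\mathcal I=\int e^{\mathrm{Tr}(CX)}\prod_ju(p_j)\,dX,\qquad C=\frac xt+i\sum_a\omega_aA_a,$$

where

$$u(p)=\exp\Big(-\frac{p^2}{2t}-\Lambda\operatorname{dist}(p,[0,1])+i\sum_a\omega_a\tilde f_a(p)\Big).$$

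Write $X=U\operatorname{diag}(p)U^\dagger$ and $\Delta(p)=\prod_{i<j}(p_j-p_i)$. Weyl's integration formula, with normalized Haar measure $dU$ and $p\in\mathbb R^d$, reads

$$dX=\frac{(2\pi)^{d(d-1)/2}}{\prod_{j=1}^dj!}\,\Delta(p)^2\,dp\,dU. \tag{10}$$

For Hermitian $C$ with distinct eigenvalues $c_j$, the Harish-Chandra–Itzykson–Zuber formula [15] is

$$\int e^{\mathrm{Tr}(CX)}dU=\frac{\det[e^{p_ic_j}]}{\Delta(p)\Delta(c)}\prod_{j=1}^{d-1}j!.$$

Expanding the two determinants in $p$ (Andréief's identity) gives

$$\mathcal I=(2\pi)^{d(d-1)/2}\det\Big[\int u(p)\,p^ae^{pc_j}dp\Big]\Big/\Delta(c),\qquad 0\le a<d.$$

Let $\sum_{a'<d}r_{la'}z^{a'}$ be the remainder of $z^l$ modulo the characteristic polynomial of $C$. Substituting $c_j^l=\sum_{a'}r_{la'}c_j^{a'}$ cancels $\Delta(c)$, so that

$$\mathcal I=(2\pi)^{d(d-1)/2}\det R,\qquad R_{aa'}=\sum_{l\ge0}\frac{r_{la'}}{l!}\int u(p)\,p^{a+l}dp. \tag{11}$$

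Now let $C$ be any complex matrix. In Newton's interpolation formula for the remainder, the divided difference of order $a$ is a sum of $\binom la$ monomials of degree $l-a$ in the eigenvalues. Therefore,

$$|r_{la'}|\le\sum_a\binom la\|C\|^{l-a}(1+\|C\|)^a\le(1+2\|C\|)^l.$$

Also, $\int|u(p)||p|^l\,dp\le\sqrt{2\pi t}\,(tl)^{l/2}$. The series in Eq. (11) thus converges locally uniformly in $C$, and its terms are below $2^{-l}$ once $l$ exceeds a polynomial bound. Both sides of Eq. (11) are entire in $C$, so the identity extends to all complex $C$.

The function $u$ is the exponential of a quadratic on each of polynomially many intervals. Its moments are computed by discarding the Gaussian tails and integrating Taylor series. All quantities involved have size at most $e^{\rm poly}$, while (b) and Jensen's inequality bound the desired average below by $e^{-\rm poly}$. Polynomially many extra bits therefore absorb all cancellations, which proves (c).

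### C. Volume of the Entropy Shell

Put $\beta=\kappa^3$.

*Step 1: a layer below $M$.* Let

$$K'=\{X\in K:X>0,\ s-2\beta\le S(X)\le s\}.$$

The segment from $\tau$ to any $X\in K'$ meets $M$. By Eq. (5), $X$ has the form (6) with $z=0$ and $1\le t\le1+2\beta/J$, where $2\beta/J\le1/n$. Equation (7), restricted to $K$, gives

$$\operatorname{vol}_NK'\le2e\beta g\le g. \tag{12}$$

By Eqs. (4) and (5), the point $\rho_*+\kappa^{10}(\rho_*-\tau)$ has $S$ in $[s-\beta,s-\kappa^{11}]$. The $N$-dimensional ball of radius $\kappa^{24}$ about it lies in $K'$ and contains a cube of side $\kappa^{25}$. Hence $g\ge\kappa^{25n}$.

*Step 2: thickening the layer.* Let $X\ge0$ and $z=P(X-\tau)$, with $\|z\|\le\delta$. With $\zeta=\delta/\kappa$, the operator

$$X'=(1-\zeta)(X-z)+\zeta\tau$$

is positive definite and lies in $K$. It follows that $\mathrm{Tr}X\le2$ and $\|X'-X\|\le5\delta/\kappa$. By Eq. (4), $|S(X')-S(X)|\le\alpha$. This map therefore sends

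$$\mathcal L=\{X\ge0:\ \|P(X-\tau)\|\le\delta,\ s-\beta\le S(X)\le s-\alpha\}$$

into $K'$. For fixed $z$, it is a homothety with Jacobian at least $1/2$. Integrating over $z$ and using Eq. (12) gives $\operatorname{vol}\mathcal L\le2g$.

*Step 3: small dimension and nearly low rank.* If $d\le m$, then

$$\operatorname{vol}\mathcal S\le4^n\le\kappa^{-26n}g\le g/\ell,$$

and the proof is complete. Assume $d>m$.

Consider the points of $\mathcal S$ with at least $d-m$ eigenvalues below $2\ell$. In Eq. (10), each of the $n$ eigenvalue differences and integration ranges is at most 2, and $(d-m)^2$ of them are at most $2\ell$. Since $(m+1)(d-m)\ge d$, these points have volume at most

$$2^d(2\pi)^{n/2}\,2^n\ell^{(d-m)^2}\le8^n\kappa^{26n}\le g.$$

*Step 4: lowering the entropy.* Every other point of $\mathcal S$ has $p_j\ge2\ell$ for all $j$ in some index set $\mathcal J$ of size $m+1$. Fix $\mathcal J$ and $U$. Choose, measurably in $U$, a unit vector $\mathbf v$ supported on $\mathcal J$ with

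$$P\big(U\operatorname{diag}(\mathbf v)U^\dagger\big)=0.$$

This is possible because there are $m$ equations in $m+1$ unknowns.

Along a line $p+t\mathbf v$, the value of $P(X-\tau)$ is constant, and $\phi(t)=\sum_jf(p_j+t\mathrm v_j)$ satisfies $\phi''\le-1/12$. Let $E_+$ be the set of $t$ at which the operator lies in $\mathcal S$, its eigenvalues indexed by $\mathcal J$ are at least $2\ell$, and $\phi'(t)\le0$. If this set is nonempty, put $t_0=\min E_+$.

The operator stays positive semidefinite on $\mathcal T=[t_0,t_0+\ell]$. Wherever it does so for $u\ge0$,

$$\phi(t_0+u)\le s+\alpha-u^2/24.$$

Hence $E_+\subset\mathcal T_1=[t_0,t_0+7\sqrt\alpha]$. On $\mathcal T$, Eq. (4) gives $\phi\ge s-\alpha-\sqrt\ell/\kappa\ge s-\beta$. Thus the operators corresponding to $\mathcal T\setminus\mathcal T_1$ lie in $\mathcal L$.

On this line, $\Delta$ is a polynomial in $t$ of degree less than $n$. Its Legendre expansion and the Cauchy–Schwarz inequality give

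$$\max_{\mathcal T}\Delta^2\le\frac{n^2}{\ell}\int_{\mathcal T}\Delta^2dt.$$

Because $7\sqrt\alpha\,n^2/\ell\le1/2$, it follows that

$$\int_{E_+}\Delta^2dt\le\int_{\mathcal T_1}\Delta^2dt\le\int_{\mathcal T\setminus\mathcal T_1}\Delta^2dt.$$

The points with $\phi'\ge0$ are treated by reversing $\mathbf v$. Integrating over the parallel lines and over $U$, summing over $\mathcal J$, and adding the contribution of Step 3 gives

$$\operatorname{vol}\mathcal S\le g+2\binom d{m+1}\operatorname{vol}\mathcal L\le(1+4d^{m+1})\,g\le g/\ell.\qquad∎$$

### D. Finite Precision

Let $S$ be the von Neumann entropy, and let the inputs be available to any requested precision. In time polynomial in $1/\kappa$, $1/\epsilon$, and $B$, a randomized Turing machine can return a matrix that, except with probability $\epsilon$, lies within $2^{-B}$ of a state distributed as $\pi$.

To see this, run the ideal algorithm and a copy rounded to $B'$ bits on the same draws. Here "poly" also allows dependence on $1/\epsilon$. Outside an event of probability $\epsilon/2$, the ideal run makes polynomially many draws, each of polynomial size, and every uniform variate is at least $1/\rm poly$ from zero and from its threshold. Positions are sums of draws, so rounding errors only add. By (b) and (c), the steps of the walk are then decided correctly.

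Each end point $X$ has density at most $2^{\rm poly}$, and $\int_MJ\,d\mu\le N\operatorname{vol}_NK$ by Eq. (7). The probability that $X$ or $(t,z)$ falls within $2^{-B'/2}$ of the boundary of $\mathcal Q$ or $\mathcal B$, respectively, is therefore at most $2^{{\rm poly}-B'/2}$.

Finally, step 3 of the procedure can succeed only if $J(\rho)\le\rm poly$. If $p_{\min}$ is the least eigenvalue of $\rho$, then

$$J(\rho)=-s-\mathrm{Tr}(\tau\ln\rho)\ge\kappa\ln(1/p_{\min})-\ln d.$$

Only crossing points with $p_{\min}\ge2^{-\rm poly}$ therefore need to be located. At such a point the entropy has slope at most $-\kappa$ in $t$, so bisection determines $\rho$ and $J(\rho)$ with error $2^{{\rm poly}-B'}$. A value of $B'$ polynomial in $1/\kappa$, $1/\epsilon$, and $B$ thus makes both runs take the same decisions and return outputs within $2^{-B}$ of each other.
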